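# On the Corner Point and the Capacity Boundary of Gaussian Interference Channels with Degraded Message Sets and Arbitrary Link Gains

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the Gaussian interference channel with degraded message sets (GIC-DMS), two sender–receiver pairs share a medium, and sender 2 knows the message of sender 1 in advance. The capacity region is open when the gain from sender 2 to receiver 1 exceeds one. A converse method is developed for this regime that allows the other cross gain to have any size, sign or phase. For every real or complex channel, it gives in closed form the corner point at which user 2 transmits at its interference-free capacity. Off one circle of gains, it also gives the maximum of $R_1+\mu R_2$ for all large $\mu$. Apart from exceptional gains, it gives the entire capacity region when the power of sender 2 is low, and this maximum for every fixed $\mu>1$ when that power is high. Finally, the loss of Gaussian dirty paper coding is shown to decay exponentially in the rate of user 2, uniformly over all gains and powers.

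## I. Introduction

The interference channel with degraded message sets, also called the cognitive interference channel, has two senders and two receivers. Sender 1 knows only its own message, while sender 2 knows both. Sender 2 can therefore relay the first message, precode against it, or do both. The model describes a cognitive radio operating next to a licensed link.

The channel was introduced in [2]. Let $b$ be the normalized gain from sender 2 to receiver 1, and $a$ the gain from sender 1 to receiver 2. For $b\le1$, the Gaussian capacity region was found in [3], [4]. For $b>1$, Jiang and Xin [1] showed that one does better by letting receiver 1 decode a dirty-paper coded message of sender 2. They left the converse open. Later work showed that the outer bound of [6] is attained under very strong interference [5], in the "primary decodes cognitive" regime [7], [8], and in an extension of these regimes [9]. A broadcast channel bound is tight for $a=0$ and large $b$ [8], [10], [11]. For all parameters, the capacity region is known to within half a bit per real dimension [8].

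However, these outer bounds do not describe the central tradeoff of the scheme in [1]. Moving the dirty paper coefficient away from Costa's value [12] hurts receiver 2 but can help receiver 1 [7]. A matching converse must use the independence of $X_1^n$ and the second message. It must do so without assuming that $X_1^n$ is Gaussian or memoryless, since $X_1^n$ comes from a codebook chosen by the designer.

In this paper, we give such a converse for $b>1$ and arbitrary real or complex $a$.

1. We find the largest $R_1$ compatible with $R_2=\log(1+P_2)$, for every channel (Theorem 1).
2. We give an algebraic test that certifies a Gaussian operating point as optimal among all codes (Theorem 2).
3. We determine the weighted sum capacity for large weights on $R_2$ and for high $P_2$, and the whole region for low $P_2$ (Theorem 3).
4. We bound the loss of Gaussian coding by a function of $R_2$ alone that tends to zero (Theorem 4).

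We do not obtain the whole region for all parameters.

The method builds on the derivative formulas of [14]–[16], concavity of entropy power [13], [15], channel enhancement [17], and auxiliary receivers [18]. The corresponding corner problem for the ordinary interference channel was settled in [19]; see [20] for an approach through estimation error. There the two inputs are independent. Here $X_2^n$ may depend on $X_1^n$ in any way.

Section II gives the model and two achievable regions. Section III treats the corner point, and Section IV the rest of the boundary. Section V compares the results with earlier ones. Three estimates are proved in the Appendix.

*Notations:* The field $\mathbb F$ is $\mathbb R$ or $\mathbb C$. Complex Gaussian variables are circularly symmetric. Logarithms are natural. When $\mathbb F=\mathbb R$, all rates and mutual informations are multiplied by two, so that the formulas for the two fields coincide. We identify a Hermitian matrix $\Sigma$ with the form $x\mapsto x^*\Sigma x$, and write $\langle\Sigma,M\rangle=\operatorname{tr}\Sigma M$. If $L$ is a linear form, $|L|^2$ is the associated rank-one form.

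## II. The Channel Model

### A. Definitions

The GIC-DMS in standard form [8] is
$$Y_1=X_1+bX_2+Z_1,\qquad Y_2=aX_1+X_2+Z_2,$$
with unit-variance white Gaussian noises. We assume throughout that $a\in\mathbb F$, $b>1$ and $P_1,P_2>0$. The model of [1] has $\mathbb F=\mathbb R$, $a=\sqrt{c_{12}}$ and $b=\sqrt{c_{21}}$.

**Definition 1.** A code maps independent uniform messages $W_1,W_2$ to codewords $X_1^n(W_1)$ and $X_2^n(W_1,W_2)$ of average power at most $P_1$ and $P_2$. Receiver $i$ estimates $W_i$ from $Y_i^n$. The capacity region $\mathcal C$ is the closure of the set of rate pairs attainable with vanishing average error probability.

For a region $\mathcal A$, let $h_{\mathcal A}(\mu)=\sup_{\mathcal A}(R_1+\mu R_2)$.

### B. Two Achievable Rate Regions

Let $\kappa,\lambda\in\mathbb F$ with $p:=P_2-|\kappa|^2\ge0$. With $S,T$ independent standard Gaussian variables, set
$$X_1=\sqrt{P_1}\,S,\qquad X_2=\kappa S+\sqrt p\,T,\qquad U=T+\lambda S. \tag{1}$$
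Then $Y_i=g_iS+d_iT+Z_i=t_iS+d_iU+Z_i$, where
$$g_1=\sqrt{P_1}+b\kappa,\quad g_2=a\sqrt{P_1}+\kappa,\quad d_1=b\sqrt p,\quad d_2=\sqrt p,\quad t_i=g_i-\lambda d_i .$$
Define $m=1+|\lambda|^2$ and
$$V_i=1+|g_i|^2+d_i^2,\qquad E_i=m+|t_i|^2,\qquad D_i=\frac{V_i}{E_i},\qquad \rho_i=\frac{\overline{t_id_i-\lambda}}{E_i}.$$
Completing squares gives
$$|S|^2+|T|^2+|g_iS+d_iT|^2=E_i|S+\rho_iU|^2+D_i|U|^2 \tag{2}$$
and
$$E_2=\frac{V_2}{1+p}+(1+p)|\lambda-\lambda_C|^2,\qquad \lambda_C:=\frac{g_2\sqrt p}{1+p}. \tag{3}$$
Thus $D_2\le1+p$, with equality at Costa's coefficient $\lambda_C$. We also have $m\le E_i\le mV_i$ and
$$V_1\le\bar V:=1+(\sqrt{P_1}+b\sqrt{P_2})^2 .$$

Let $\mathcal T$ be the convex hull of the triples
$$(\log V_1,\ \log (E_1D_2),\ \log D_2) \tag{4}$$
over all $(\kappa,\lambda)$. Let $\mathcal G$ be the closure of the set of non-negative pairs such that
$$R_1+R_2\le\min\{F_0,F_1\},\qquad R_2\le F_2$$
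for some $(F_0,F_1,F_2)\in\mathcal T$. Let $\mathcal G_0$ be the set of non-negative pairs such that, for some $\kappa$,
$$R_1+R_2\le\log\min\{V_1,V_2\},\qquad R_2\le\log(1+p).$$

**Lemma 1.** $\mathcal G\cup\mathcal G_0\subseteq\mathcal C$.

*Proof.* The region $\mathcal G_0$ is achieved by superposition coding with both receivers decoding both messages [5].

For $\mathcal G$, use the scheme of [1] with all of $W_2$ dirty-paper coded and decoded at both receivers. In the form given in [7, Sec. III-A], it achieves
$$R_2\le I(U;Y_2)-I(U;X_1),\quad R_1\le I(X_1;Y_1,U),\quad R_1+R_2\le I(U,X_1;Y_1).$$
By (2), these bounds equal $\log D_2$, $\log E_1$ and $\log V_1$. Applying the result to blocks of independent symbols averages the three bounds. So $(\min\{F_0,F_1\}-F_2,\,F_2)$ is achievable for every $F\in\mathcal T$ with $F_2\ge0$. Its first coordinate is non-negative, because $E_1\ge1$ and $V_1\ge D_2$.

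Since $b>1$, receiver 1 can, after decoding $W_1$, simulate $Y_2^n$ and decode $W_2$. Rate can therefore be moved from user 2 to user 1, which gives the rest of $\mathcal G$. ∎

## III. The Corner Point of the GIC-DMS

The largest possible value of $R_2$ is $\log(1+P_2)$. Define
$$R_1^*=\log\min\left\{\frac{1+P_1+b^2P_2}{1+P_2},\ \ 1+P_1\,\frac{|a|^2P_2+\max\{|a|^2,\ |1+P_2-abP_2|^2\}}{(1+P_2)^2}\right\}.$$

**Theorem 1.** *The pair $(R_1,\log(1+P_2))$ belongs to $\mathcal C$ if and only if $0\le R_1\le R_1^*$.*

The proof occupies the next four subsections. The first two are also used in Section IV.

### A. Auxiliary Gaussian Receivers

An *input* is a pair $(A,X^n)$, with $X_j\in\mathbb F^2$, that is either finitely supported or jointly Gaussian with $n=1$. Let $K_\kappa$ be the covariance matrix of $(X_1,X_2)$ in (1). It is an affine function of the real coordinates of $\kappa$.

An input *has parameter $\kappa$* if $\frac1n\sum_j\mathbb E X_jX_j^*\preceq K_\kappa$. Every code, with $A=W_2$, has a parameter: choose $\kappa$ to match the off-diagonal entry. When $p>0$, we solve (1) and regard $S,T,U$ as linear forms on $\mathbb F^2$. Then $K_\kappa^{-1}=|S|^2+|T|^2$.

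For $\Sigma\succeq0$, let $Y_\Sigma^n$ be the output of the memoryless channel $\Sigma^{1/2}X_j+Z_j$ with standard Gaussian noise in $\mathbb F^2$. The two actual receivers are equivalent to
$$\Sigma_1=|X_1+bX_2|^2,\qquad\Sigma_2=|aX_1+X_2|^2 .$$
Put
$$f(\Sigma)=\tfrac1nI(X^n;Y^n_\Sigma),\qquad f_A(\Sigma)=\tfrac1nI(X^n;Y_\Sigma^n\mid A),\qquad \varphi(\Sigma)=f(\Sigma)-f_A(\Sigma)=\tfrac1nI(A;Y_\Sigma^n).$$
Let $M(\Sigma)$ and $M_A(\Sigma)$ be the time-averaged $2\times2$ minimum mean-square error matrices of $X_j$, given $Y_\Sigma^n$ and given $(Y_\Sigma^n,A)$ respectively. Let $\bar M_\kappa(\Sigma)$ be the error matrix for a Gaussian vector of covariance $K_\kappa$. For $p>0$ it equals $(K_\kappa^{-1}+\Sigma)^{-1}$.

We use the following result [14], [15, Thm. 2], [16]. Let $\zeta$ be a finitely supported real vector, let $Q\succ0$, and let $C=\operatorname{Cov}(\zeta\mid Q^{1/2}\zeta+Z)$. The first two derivatives of $I(\zeta;Q^{1/2}\zeta+Z)$, in ordinary nats, with respect to $Q$ in a symmetric direction $\Delta$ are
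$$\tfrac12\mathbb E\operatorname{tr}(\Delta C)\qquad\text{and}\qquad-\tfrac12\mathbb E\operatorname{tr}(\Delta C\Delta C). \tag{5}$$
In our units, this gives $\nabla f=M$ and $\nabla f_A=M_A$. These four functions are continuous on the closed cone $\Sigma\succeq0$. Singular forms are therefore covered by adding $\epsilon I$ and letting $\epsilon\to0$. For Gaussian inputs the gradient formulas follow by direct calculation.

**Lemma 2.** *For an input with parameter $\kappa$:*

*(a) $0\preceq M_A(\Sigma)\preceq M(\Sigma)\preceq\bar M_\kappa(\Sigma)$.*

*(b) If $0\preceq J\preceq B$, then $\varphi(J)\le\varphi(B)$ and*
$$f(B)-f(J)\le\int_0^1\big\langle B-J,\ \bar M_\kappa(J+r(B-J))\big\rangle\,dr=\log\frac{\det(I+K_\kappa B)}{\det(I+K_\kappa J)} .$$

*(c) $\varphi(\Sigma)\le\frac1nI(A;X_1^n)+\log(1+p\,\Sigma_{22})$, where $\Sigma_{22}$ is the coefficient of $|X_2|^2$ in $\Sigma$.*

*Proof.* Conditioning reduces the error. Applying to each symbol the linear estimator designed for $K_\kappa$ gives average error at most $\bar M_\kappa$. This proves (a), and (b) follows by integrating the gradients.

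For (c), use $I(A;Y_\Sigma^n)\le I(A;X_1^n)+I(X^n;Y_\Sigma^n\mid X_1^n)$. Given $X_1^n$, the observation is equivalent to $\sqrt{\Sigma_{22}}\,(X_2-\kappa X_1/\sqrt{P_1})$ in unit noise. The expression in parentheses has average power at most $p$. ∎

The next lemma is a variant of the concavity of entropy power [13], [15]. Along an indefinite direction, the dimension in the exponent can be halved.

**Lemma 3.** *If $\Sigma,\Sigma'\succeq0$ and $\det(\Sigma'-\Sigma)\le0$, then*
$$f_A(\Sigma')-f_A(\Sigma)\le\log\big(1+\langle\Sigma'-\Sigma,\ M_A(\Sigma)\rangle\big).$$

*Proof.* Let $\Delta=\Sigma'-\Sigma$. For a Gaussian input the left side is
$$\log\det(I+\Delta M_A)=\log(1+\langle\Delta,M_A\rangle+\det\Delta\det M_A),$$
and the claim follows.

For a finitely supported input, assume by continuity that $\Sigma,\Sigma'\succ0$. Let $\nu=n\dim_{\mathbb R}\mathbb F$. Use real coordinates scaled so that each noise component has unit variance. The direct sum of $n$ copies of $\Delta$ is then a real form $\tilde\Delta$ on $\mathbb R^{2\nu}$ with at most $\nu$ positive and at most $\nu$ negative eigenvalues. The same holds for $C^{1/2}\tilde\Delta C^{1/2}$ whenever $C\succeq0$. Applying Cauchy–Schwarz to the eigenvalues that have the sign of the trace gives
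$$(\operatorname{tr}\tilde\Delta C)^2\le\nu\operatorname{tr}(\tilde\Delta C\tilde\Delta C).$$
Let $u(r)=f_A(\Sigma+r\Delta)$. By (5), applied for each value of $A$, and by Jensen's inequality,
$$u'=\tfrac1\nu\mathbb E\operatorname{tr}\tilde\Delta C,\qquad u''=-\tfrac1\nu\mathbb E\operatorname{tr}(\tilde\Delta C\tilde\Delta C)\le-(u')^2 .$$
So $e^u$ is concave, and $e^{u(1)}\le e^{u(0)}(1+u'(0))$. ∎

### B. Bounds from Fano's Inequality

For an input, define
$$\Phi_0=f(\Sigma_1),\qquad\Phi_1=\varphi(\Sigma_2)+f_A(\Sigma_1),\qquad\Phi_2=\varphi(\Sigma_2)-\tfrac1nI(A;X_1^n).$$
For the Gaussian input (1) with $A=U$, these form the triple (4).

For a code, $A=W_2$ is independent of $X_1^n$. Fano's inequality gives $R_2\le\varphi(\Sigma_2)+o(1)$ and $R_1\le f_A(\Sigma_1)+o(1)$. Given $W_1$, the output $Y_2^n$ is a degraded version of $Y_1^n$. Hence
$$I(W_1;Y_1^n)+I(W_2;Y_2^n\mid W_1)\le I(X^n;Y_1^n).$$
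Every reliable sequence of codes therefore satisfies
$$R_1+R_2\le\min\{\Phi_0,\Phi_1\}+o(1),\qquad R_2\le\Phi_2+o(1). \tag{6}$$
With $\Gamma:=f_A(\Sigma_1)-f_A(\Sigma_2)$, Lemma 2 gives
$$\Phi_0\le\log V_1,\qquad\Phi_1\le\log V_2+\Gamma,\qquad\Phi_2\le\log(1+p). \tag{7}$$

### C. A Remainder Term in Costa's Converse

For $p>0$ and $s>0$, define the receiver
$$J_s=\big|\sqrt s\,U+\lambda S/\sqrt s\big|^2,\qquad\text{and let}\qquad E(s)=m+|\lambda|^2/s .$$
Expanding the square gives
$$K_\kappa^{-1}+J_s=E(s)|S|^2+(1+s)|U|^2,\qquad p\,(J_s)_{22}=s. \tag{8}$$
These are receivers for which $\lambda$ is Costa's coefficient. If $\lambda=\lambda_C$, then $t_2=\lambda/\sqrt p$, $J_p=\Sigma_2$ and $E(p)=E_2$.

**Lemma 4.** *Consider a code with $p>0$, and take $\lambda=\lambda_C$. Let*
$$x(s)=\langle|S|^2,M_A(J_s)\rangle,\qquad y(s)=\langle|U|^2,M_A(J_s)\rangle,\qquad\xi(s)=\int_s^p\frac{|\lambda|^2}{r^2}\,x(r)\,dr .$$
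*Then $x(s)\le1/E(s)$, and*
$$\int_0^py(s)\,ds\le\ell:=\log(1+p)-\Phi_2 . \tag{9}$$
*For every $s\in(0,p]$ we have $0\le\xi(s)\le\log(E(s)/E_2)$ and*
$$\Gamma\le\xi(s)+\log\Big(1+(E_1-E(s))\,x(s)+2E_1|\rho_1|\sqrt{x(s)y(s)}+b^2p\,y(s)\Big). \tag{10}$$

*Proof.* The bound on $x$ follows from Lemma 2(a) and (8). Integrating it gives the bound on $\xi$.

Since $dJ_s/ds=|U|^2-|\lambda|^2|S|^2/s^2$ and $M-M_A\succeq0$,
$$\frac d{ds}\varphi(J_s)\le\langle|U|^2,\ M(J_s)-M_A(J_s)\rangle\le\frac1{1+s}-y(s).$$
Lemma 2(c) gives $0\le\varphi(J_s)\le\log(1+s)$, which tends to zero with $s$. Integrating over $(0,p]$ proves (9).

The same derivative gives $f_A(J_s)-f_A(\Sigma_2)\le\xi(s)$. The form
$$\Sigma_1-J_s=(E_1-E(s))|S|^2+2E_1\operatorname{Re}(\rho_1\bar SU)+(b^2p-s)|U|^2$$
is a difference of two rank-one forms, so its determinant is not positive. Apply Lemma 3 at $J_s$ and bound the cross term by Cauchy–Schwarz. This proves (10). ∎

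**Remark 1.** Inequality (9) says that any code close to Costa's rate makes the combination $U$ nearly recoverable, on average over the receivers $J_s$, once $W_2$ is known. No assumption is made on the codebook of sender 1.

### D. Completion of the Proof

At $\kappa=0$ and $\lambda=\lambda_C$ we have $V_2=(1+P_2)E_2$ and
$$|\lambda|^2=\frac{|a|^2P_1P_2}{(1+P_2)^2},\qquad t_1=\frac{\sqrt{P_1}(1+P_2-abP_2)}{1+P_2},\qquad t_2=\frac{a\sqrt{P_1}}{1+P_2}. \tag{11}$$
Hence
$$R_1^*=\log\min\{V_1/(1+P_2),\ \max\{E_1,E_2\}\}.$$
This rate is attained in $\mathcal G$ if $E_1\ge E_2$, and in $\mathcal G_0$ otherwise.

Conversely, take reliable codes whose rates tend to $(R_1,\log(1+P_2))$. By (6) and (7), $\kappa\to0$ and $\ell\to0$. By (9), we can choose $s\le p$ for each code so that $s\to P_2$ and $y(s)\to0$. Then $E(s)\to E_2$ and $\xi(s)\to0$. Since $0\le x(s)\le1/E(s)$, inequality (10) gives
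$$\limsup\Gamma\le\log\max\{1,E_1/E_2\},$$
evaluated at $\kappa=0$. Substituting in (6) and (7) yields $R_1\le R_1^*$. ∎

**Corollary 1.** *Both users can operate at their interference-free rates $\log(1+P_1)$ and $\log(1+P_2)$ if and only if*
$$b^2\ge1+P_1\qquad\text{and}\qquad|a|^2P_2+\max\{|a|^2,|1+P_2-abP_2|^2\}\ge(1+P_2)^2 .$$

*Proof.* These two conditions restate $R_1^*\ge\log(1+P_1)$. ∎

## IV. The Capacity Boundary of the GIC-DMS

### A. A Test for Optimality

For $\mu>1$ and $\theta\in[0,1]$, define
$$\Lambda(\kappa,\lambda)=\theta\log V_1+(1-\theta)\log E_1+(\mu-\theta)\log D_2,\qquad\tau=\frac{1-\theta}{\mu-\theta}\le\frac1\mu .$$
Since $\Lambda\le\text{const}-(\mu-1)\log m$, its maximum $\Lambda^*_{\mu,\theta}$ is attained and is continuous in $\theta$. Differentiation shows that $\Lambda$ is stationary in $\lambda$ exactly when $\rho_2=\tau\rho_1$.

We claim that
$$h_{\mathcal G}(\mu)\ge\inf_{0\le\theta<1}\Lambda^*_{\mu,\theta}. \tag{12}$$
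By the minimax theorem, the right side equals $\sup_{F\in\mathcal T}[\min\{F_0,F_1\}+(\mu-1)F_2]$. If it exceeds $\log\bar V$, then nearly optimal triples have $F_2>0$ and give points of $\mathcal G$. Otherwise the point $(\log\bar V,0)\in\mathcal G$ suffices. This proves (12).

**Definition 2.** Let $0<\tau<1$. A pair $(\kappa,\lambda)$ with $p>0$ is *$\tau$-admissible* if $\rho_2=\tau\rho_1$ and there is $s>0$ such that $q:=D_2-1-s>0$ and
$$q\left(\frac1{E(s)}-\frac1{E_1}\right)\ge\tau|\rho_1|^2, \tag{13}$$
$$\frac q{E(s)}\ge\tau|\rho_1|^2+\frac{\tau(D_1-D_2)}{(1-\tau)E_1}. \tag{14}$$

**Theorem 2.** *Let $\mu>1$ and $0\le\theta<1$, and let $(\kappa,\lambda)$ be $\tau$-admissible.*

*(a) Every input with parameter $\kappa$ satisfies*
$$\theta\Phi_0+(1-\theta)\Phi_1+(\mu-1)\Phi_2\le\Lambda(\kappa,\lambda). \tag{15}$$

*(b) If $\Lambda$ is also stationary in $\kappa$, then (15) holds for inputs with any parameter, and $h_{\mathcal C}(\mu)\le\Lambda(\kappa,\lambda)$.*

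*Proof.* We construct two auxiliary receivers and use them to bound an input with an arbitrary parameter $\kappa'$. The forms $S,T,U$ remain those of $(\kappa,\lambda)$.

*1) Construction.* Let $J=J_s$, $E_J=E(s)$ and $L=S+\rho_2U$. Define $E_B$ and $B$ by
$$\frac1{E_B}=\frac1{E_J}-\frac{|\rho_2|^2}q,\qquad K_\kappa^{-1}+B=E_B|L|^2+D_2|U|^2 .$$
By (13) and $\rho_2=\tau\rho_1$,
$$\frac1{E_B}\ge\frac\tau{E_1}+\frac{1-\tau}{E_J}\ge\frac1{E_1}. \tag{16}$$
So $E_J\le E_B\le E_1$. We need three properties of $B$.

First, by (8), the matrix of $B-J$ in the coordinates $(S,U)$ has non-negative diagonal entries. Its determinant is $(E_B-E_J)q-E_BE_J|\rho_2|^2=0$. Thus $B\succeq J$ and $\det(B-J)=0$.

Second, $B\succeq\Sigma_2$. By (2), $\Sigma_2=B+(E_2-E_B)|L|^2$. Suppose that $E_B<E_2$. Since $\Sigma_2$ has rank one and $B\succeq0$, we would have $\Sigma_2=c|L|^2$ for some $c$. Then $K_\kappa^{-1}=(E_2-c)|L|^2+D_2|U|^2$, so the variable $U$ in (1) would have variance $1/D_2<1$. But its variance is $m\ge1$.

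Third, $\det(\Sigma_1-B)\le0$. This form is not positive definite, because $\Sigma_1$ is singular. It is not negative definite, because it equals $(E_1-E_B)|S|^2$ on the line $U=0$.

*2) Splitting the rates.* Put $p'=P_2-|\kappa'|^2$. By Lemma 2(b),(c),
$$\Phi_1\le f(B)+[f_A(\Sigma_1)-f_A(B)], \tag{17}$$
$$\Phi_2\le f(B)-f(J)+\log(1+sp'/p)+[f_A(J)-f_A(B)]. \tag{18}$$

*3) Bounding the conditional terms.* Lemma 3 bounds both brackets in terms of the same matrix $M_A(B)$. Let
$$\chi=1-E_B\left(\frac\tau{E_1}+\frac{1-\tau}{E_J}\right),$$
which is non-negative by (16). Since $\rho_2=\tau\rho_1$,
$$\tau|S+\rho_1U|^2+(1-\tau)|S|^2=|L|^2+\tau(1-\tau)|\rho_1|^2|U|^2 .$$
Together with (2) and (8), this gives
$$\frac\tau{E_1}(\Sigma_1-B)+\frac{1-\tau}{E_J}(J-B)=\chi|L|^2+\left[\tau(1-\tau)|\rho_1|^2+\frac{\tau(D_1-D_2)}{E_1}-\frac{(1-\tau)q}{E_J}\right]|U|^2 .$$
By (14), this form is at most $\chi|L|^2$.

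Apply $\log z\le\log c+z/c-1$ to the two bounds from Lemma 3, with $c=E_1/E_B$ and $c=E_J/E_B$ respectively. Using Lemma 2(a), we obtain
$$\tau[f_A(\Sigma_1)-f_A(B)]+(1-\tau)[f_A(J)-f_A(B)]\le\Omega(\kappa'),$$
where
$$\Omega(\kappa')=\log\frac{E_1^\tau E_J^{1-\tau}}{E_B}+\chi\Big(E_B\langle|L|^2,\bar M_{\kappa'}(B)\rangle-1\Big).$$

*4) Evaluation.* By (17), (18) and Lemma 2(b), the left side of (15) is at most
$$\begin{aligned}\Psi(\kappa')={}&\theta\log\det(I+K_{\kappa'}\Sigma_1)+(1-\theta)\log\det(I+K_{\kappa'}B)\\&+(\mu-1)\left[\log\frac{\det(I+K_{\kappa'}B)}{\det(I+K_{\kappa'}J)}+\log\Big(1+\frac{sp'}p\Big)\right]+(\mu-\theta)\,\Omega(\kappa').\end{aligned}$$
At $\kappa'=\kappa$, the determinants for $\Sigma_1$, $B$ and $J$ are $V_1$, $E_BD_2$ and $E_J(1+s)$. Also $\langle|L|^2,\bar M_\kappa(B)\rangle=1/E_B$. The terms in $E_B$, $E_J$ and $1+s$ cancel, leaving $\Psi(\kappa)=\Lambda(\kappa,\lambda)$. This proves (a).

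*5) Other parameters.* For fixed $Q,\Sigma\succeq0$, the quantity $\langle Q,\bar M_{\kappa'}(\Sigma)\rangle$ is a minimum, over linear estimators, of affine functions of $\kappa'$. It is therefore concave. By the integral formula in Lemma 2(b), each of the three logarithmic determinant terms of $\Psi$ is concave. The remaining terms are concave too, so $\Psi$ is concave.

Applying our bound to the Gaussian input with parameters $(\kappa',\lambda)$ gives $\Psi(\kappa')\ge\Lambda(\kappa',\lambda)$, with equality at $\kappa$. Both functions are smooth near $\kappa$, so their gradients agree there. If $\Lambda$ is stationary, then $\kappa$ maximizes $\Psi$. With (6), this proves (b). ∎

**Remark 2.** In part (b), suppose that $D_1=D_2$, or that $\theta=0$ and $D_1\ge D_2$. Then $(\log E_1,\log D_2)$ is achievable and attains the bound, so it is a boundary point of $\mathcal C$. The coefficient $\lambda$ need not be Costa's, and need not have the same phase.

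### B. Exact Capacity Results

**Theorem 3.**

*(a) Fix a channel. For all sufficiently large $\mu$,*
$$h_{\mathcal C}(\mu)=\begin{cases}h_{\mathcal G}(\mu)&\text{if }|1+P_2-abP_2|>|a|,\\ h_{\mathcal G_0}(\mu)&\text{if }|1+P_2-abP_2|<|a|.\end{cases}$$

*(b) Fix $a,b,P_1$ with $|a|<1$. For all sufficiently small $P_2$, we have $\mathcal C=\mathcal G$.*

*(c) Fix $a,b,P_1$ with $ab\ne1$, and let $\epsilon>0$. For all sufficiently large $P_2$, we have $h_{\mathcal C}(\mu)=h_{\mathcal G}(\mu)$ for every $\mu\ge1+\epsilon$.*

*Proof.* We use three lemmas, proved in the Appendix.

**Lemma 5.** *In the setting of Lemma 4, if $E_1<E_2$, then $\Gamma\le k_0\ell$, where*
$$k_0=\frac{2k_1|t_2|^2}{p(E_2-E_1)},\qquad k_1=b^2p+\frac{2E_1^2|\rho_1|^2}{E_2-E_1}.$$

**Lemma 6.** *Fix $a,b,P_1$. Let $\mathcal K$ be a compact set of pairs $(\kappa,p)$ with $p\ge0$, where $P_2=|\kappa|^2+p$ may vary. Suppose that on $\mathcal K$*
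$$\Big|g_1-\frac{bp\,g_2}{1+p}\Big|>\frac{|g_2|}{1+p}. \tag{19}$$
*Then there is $\tau_0\in(0,1)$ with the following property. For $0<\tau\le\tau_0$ and $(\kappa,p)\in\mathcal K$ with $p>0$, every solution $\lambda$ of $\rho_2=\tau\rho_1$ gives a $\tau$-admissible pair.*

**Lemma 7.** *Under the assumptions of (c), for all large $P_2$, all $\mu\ge1+\epsilon$ and all $\theta<1$, every maximizer of $\Lambda$ has $p>0$ and is $\tau$-admissible.*

Condition (19) says that $E_1>E_2$ at $\lambda=\lambda_C$. Suppose a code has $(\kappa,p)\in\mathcal K$ with $p>0$, and let $\mu\ge1/\tau_0$. For each $\theta<1$, choose $\lambda$ to maximize $\Lambda(\kappa,\cdot)$. Lemma 6, Theorem 2(a) and (12) then give
$$\min\{\Phi_0,\Phi_1\}+(\mu-1)\Phi_2\le h_{\mathcal G}(\mu). \tag{20}$$
By (6), the left side bounds $R_1+\mu R_2$ up to $o(1)$.

*(a)* By (11), the two cases are $E_1>E_2$ and $E_1<E_2$ at $\kappa=0$, $\lambda=\lambda_C$. Choose $0<r<\sqrt{P_2}$ so that the same strict inequality holds for $|\kappa|\le r$.

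For codes with $|\kappa|>r$, (7) bounds the left side of (20) by $\log\bar V+(\mu-1)\log(1+P_2-r^2)$. For large $\mu$ this is less than $\mu\log(1+P_2)$, a value attained in both $\mathcal G$ and $\mathcal G_0$.

For codes with $|\kappa|\le r$, the first case follows from (20). In the second case, (7) and Lemma 5 bound the left side of (20) by
$$\log\min\{V_1,V_2\}+(\mu-1)\log(1+p)-(\mu-1-k_0)\ell .$$
Since $k_0$ is bounded on $|\kappa|\le r$ and $\ell\ge0$, this is at most $h_{\mathcal G_0}(\mu)$ for large $\mu$.

*(b)* At $\kappa=p=0$, condition (19) reads $|a|<1$. It therefore holds on $\mathcal K=\{|\kappa|^2+p\le\bar P\}$ for some $\bar P>0$. Let $\mu_0=1/\tau_0$, which does not depend on $P_2\le\bar P$. For $\mu\ge\mu_0$, inequality (20) holds for codes with $p>0$. It also holds for $p=0$, by (7). So $h_{\mathcal C}(\mu)=h_{\mathcal G}(\mu)$ for $\mu\ge\mu_0$.

Next,
$$V_1\le\bar V-2b\sqrt{P_1}\,(\sqrt{P_2}-|\kappa|)\le\bar V-bp\sqrt{P_1/P_2}.$$
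By (6) and (7),
$$h_{\mathcal C}(\mu_0)\le\log\bar V+\max_{0\le p\le P_2}\ p\left(\mu_0-1-\frac{b\sqrt{P_1/P_2}}{\bar V}\right).$$
For small $P_2$ the right side is $\log\bar V$. Since $(\log\bar V,0)\in\mathcal G$, both support functions then equal $\log\bar V$ on $[0,\mu_0]$. The two regions are closed, convex and closed under lowering rates, so they coincide.

*(c)* By Lemma 7, a maximizer of $\Lambda$ is interior, hence stationary, and it is admissible. Theorem 2(b) gives $h_{\mathcal C}(\mu)\le\Lambda^*_{\mu,\theta}$ for every $\theta<1$. Now apply (12). ∎

**Remark 3.** If $|a|>1$ and $P_2$ is small, then $V_2\ge V_1$ for every $\kappa$, and $\mathcal C=\mathcal G_0$. This is the very strong interference result of [5]. Together with part (b), it gives the capacity region at low $P_2$ for all gains with $|a|\ne1$.

### C. A Bound That Is Uniform in the Channel

**Theorem 4.** *Let $(R_1,R_2)\in\mathcal C$ with $R_2>\log9$, and put $R_2'=2\log(e^{R_2/2}-2)$. Then*
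$$(R_1+R_2-R_2',\ R_2')\in\mathcal G .$$

Thus Gaussian coding keeps the sum rate and loses $O(e^{-R_2/2})$ in $R_2$, whatever the gains and powers.

*Proof.* Consider a code with $\Phi_2>\log4$. Then $p>0$. Let $M=M_A(\Sigma_2)$ and $\Pi=K_\kappa^{-1}+\Sigma_2$, so that $0\preceq M\preceq\Pi^{-1}$. We first find $v\in\mathbb F^2$ with
$$\Pi(v)=1,\qquad\Sigma_1(v)\ge\langle\Sigma_1,M\rangle,\qquad\Sigma_2(v)\le\langle\Sigma_2,M\rangle. \tag{21}$$
Write $\Sigma_1=hh^*$. Let $v_0=Mh/\sqrt{h^*Mh}$, or $v_0=0$ if $h^*Mh=0$. Then $v_0v_0^*\preceq M$. So $v_0$ satisfies the two inequalities in (21), and $\Pi(v_0)\le1$.

Take a real line through $v_0$ in a direction annihilated by $\Sigma_2$. It meets $\{\Pi\le1\}$ in a segment. On this segment $\Sigma_2$ is constant and $\Sigma_1$ is convex, so one endpoint satisfies (21).

Put $\sigma=S(v)$, $\omega=T(v)$, $z=g_2\sigma+\sqrt p\,\omega$ and $D=V_2|\sigma|^2$. Then $|\sigma|^2+|\omega|^2+|z|^2=1$. For $0<\beta\le1$, write
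$$\Phi_2=[f(\Sigma_2)-f(\beta\Sigma_2)]+[f_A(\beta\Sigma_2)-f_A(\Sigma_2)]+\varphi(\beta\Sigma_2).$$
Lemmas 2 and 3, followed by completing the square in $\omega$, give
$$e^{\Phi_2}\le\frac{V_2\,(1-(1-\beta)|z|^2)(1+\beta p)}{1+\beta(V_2-1)}=D+\frac{V_2\,|\omega+\beta\sqrt p\,z|^2}{1+\beta(V_2-1)}\le D+\frac{(|\omega|+\beta\sqrt p\,|z|)^2}\beta .$$

If $|\omega|\ge\sqrt p\,|z|$, take $\beta=1$. The last term is then at most $4$. Otherwise take $\beta=|\omega|/(\sqrt p\,|z|)$, or let $\beta\to0$ if $\omega=0$. The last term is then
$$4\sqrt p\,|\omega||z|\le4(|z|+|g_2\sigma|)\le4+4\sqrt D .$$
In both cases $e^{\Phi_2/2}\le\sqrt D+2$. In particular $\sigma\ne0$.

Choose $\lambda=-\omega/\sigma$, so that $U(v)=0$. By (2), $E_2|\sigma|^2=1$. Hence $D_2=D$ and $1+\Sigma_1(v)-\Sigma_2(v)=E_1/E_2$. Lemma 3 and (21) give $\Gamma\le\log(E_1/E_2)$. By (7), the triple (4) therefore dominates
$$\big(\Phi_0,\ \Phi_1,\ 2\log(e^{\Phi_2/2}-2)\big).$$
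The theorem follows from (6), since $\mathcal G$ is closed. ∎

## V. Relating with Existing Rate Regions

### A. Comparing with the Strong Interference Outer Bound

The outer bound of [6] consists of $R_1+R_2\le\log V_1$ and $R_2\le\log(1+p)$. At the corner, it gives the first term in the minimum that defines $R_1^*$. Expanding the second term shows that this bound is tight at the corner exactly when
$$P_1(1+P_2)|1-ab|^2\ge(b^2-1)(1+P_2+|a|^2P_1)\qquad\text{or}\qquad(|a|^2-1)P_1\ge(b^2-1)P_2 .$$
The first inequality is one of the two "primary decodes cognitive" conditions of [7]. The second is the very strong interference condition at $\kappa=0$. Their sufficiency was known, and Theorem 1 shows that one of them is necessary.

For $|a|<1$ and small $P_2$, both fail whenever
$$P_1(1+|a|^2-2b\operatorname{Re}a)<b^2-1 .$$
This includes every channel of [1] with $c_{12}<1<c_{12}c_{21}$, for every $P_1$. It also includes an open set of complex channels in which $a$ takes every phase. For these channels, Theorem 3(b) identifies a capacity region strictly inside the outer bound of [6]. In Theorem 3(c), both conditions fail for large $P_2$ whenever $P_1|1-ab|^2<b^2-1$.

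### B. Numerical Examples

The table lists the largest $R_1$ at the corner, in bits per channel use and without the doubling convention. Its first row is the last numerical example of [1].

| Field | $a$ | $b$ | $P_1=P_2$ | Outer bound of [6] | Theorem 1 | Attained in |
|---|---|---|---|---|---|---|
| $\mathbb R$ | $\sqrt{0.3}$ | $\sqrt6$ | 6 | 1.309 | 0.219 | $\mathcal G$ |
| $\mathbb R$ | $-0.2$ | 4 | 1 | 1.585 | 0.785 | $\mathcal G$ |
| $\mathbb R$ | 1 | 2 | 1 | 0.792 | 0.292 | $\mathcal G_0$ |
| $\mathbb C$ | $i$ | 3 | 1 | 2.459 | 2.170 | $\mathcal G$ |

For real channels, Theorem 4 reads $R_2'=\log_2(2^{R_2}-2)$ in bits. At $R_2=4$, $6$ and $8$ bits, the loss is at most $0.193$, $0.046$ and $0.012$ bit. The general gap in [8] is $0.5$ bit.

## VI. Conclusions

We have determined the corner point of the high-interference GIC-DMS for all real and complex gains and all powers. Two Gaussian schemes suffice there: dirty paper coding with joint decoding at receiver 1, and decoding of both messages at both receivers. The same schemes are exactly optimal in the regimes of Theorem 3, and the first is nearly optimal on every channel when the rate of user 2 is high.

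We have not determined the full region for general parameters. The test of Theorem 2 is only sufficient, and the thresholds in Theorem 3 come from compactness arguments and are not explicit. Theorem 3(a) also leaves open the boundary next to the corner when $|1+P_2-abP_2|=|a|$.

## Appendix: Proofs of Lemmas 5–7

### A. Proof of Lemma 5

Let $\delta(s)=E(s)-E_1$ and $\delta_0=E_2-E_1>0$. Since $|\lambda|^2=p|t_2|^2$, for $s\le p$ we have
$$\delta(s)=\frac ps|t_2|^2-|t_1|^2\ge\frac ps\,\delta_0 .$$
In (10), use $\log(1+z)\le z$ and
$$2E_1|\rho_1|\sqrt{xy}\le\tfrac12\delta x+2E_1^2|\rho_1|^2y/\delta .$$
This gives $\Gamma\le\xi-\tfrac12\delta x+k_1y$ on $(0,p]$.

Multiply by the positive weight
$$(\delta^{-2})'=\frac{2|\lambda|^2}{s^2\delta^3}\le\frac{2|t_2|^2}{p\,\delta_0^3},$$
whose integral over $(0,p]$ is $\delta_0^{-2}$. Since $\xi'=\delta'x$,
$$(\xi-\tfrac12\delta x)(\delta^{-2})'=(\xi\delta^{-2})' .$$
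The right side integrates to zero, because $\xi(p)=0$ and $\xi$ grows at most logarithmically as $s\to0$. By (9),
$$\frac\Gamma{\delta_0^2}\le\frac{2k_1|t_2|^2}{p\,\delta_0^3}\,\ell ,$$
which is the claim. ∎

### B. Proof of Lemma 6

All estimates below are uniform on $\mathcal K$. Write $\lambda=\sqrt p\,z$ and $z_C=g_2/(1+p)$. Then
$$E_2\bar\rho_2=\sqrt p\,(1+p)(z_C-z),\qquad E_1\bar\rho_1=\sqrt p\,\big(bg_1-(1+b^2p)z\big).$$
Since $E_2/E_1\le V_2$, the equation $\rho_2=\tau\rho_1$ implies
$$|z-z_C|\le\tau V_2\,|bg_1-(1+b^2p)z| .$$
For small $\tau$ this forces $z=z_C+O(\tau)$. Hence $E_1$ is bounded, $|\rho_1|^2=O(p)$, and $D_1-1=(V_1-E_1)/E_1=O(p)$. By (3), $D_2-1=p\,(1-O(\tau^2))$.

By (19) and compactness, there is $\sigma\in(0,1)$ such that $|g_1-bpz_C|^2-|z_C|^2/\sigma$ is bounded below by a positive constant on $\mathcal K$. Take $s=\sigma p$. For small $\tau$, both $q/p$ and
$$E_1-E(s)=|g_1-bpz|^2-|z|^2/\sigma$$
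are bounded below by a positive constant. The left sides of (13) and (14) are therefore at least a positive constant times $p$. The right sides are $O(\tau p)$, so both conditions hold for small $\tau$. ∎

### C. Proof of Lemma 7

Suppose the claim fails along a sequence with $P_2\to\infty$. Uniformly in $\kappa$, we have $V_1/P_2\to b^2$ and $V_2/P_2\to1$. Put $\gamma=\sqrt{P_1}(1-ab)\ne0$ and $z=t_2/\sqrt m$. Then $t_1=\gamma+bt_2$.

Up to a term independent of $(\kappa,\lambda)$ and a uniform $o(1)$, the ratio $\Lambda/(\mu-\theta)$ equals
$$\Theta_\tau(m,z)=-(1-\tau)\log m+\tau\log\big(1+|\gamma/\sqrt m+bz|^2\big)-\log(1+|z|^2).$$
Since $\tau\le1/(1+\epsilon)$, this function tends to $-\infty$ as $m+|z|\to\infty$, uniformly in $\tau$. With $\lambda=0$, every fixed $z$ is available once $P_2$ is large. So along a subsequence $\tau$ converges, and the maximizers $(m,z)$ converge to a maximizer of the limiting function $\Theta_\tau$ over $m\ge1$, $z\in\mathbb F$.

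Rotating $z$ to the phase of $\gamma$ and replacing $m$ by $1$ shows that this limit has $m=1$ and $|\gamma+bz|=|\gamma|+b|z|$. If the limiting $\tau$ is zero, then $z=0$ and the same conclusions hold.

Thus $\lambda\to0$, and $t_1,t_2$ converge to limits with $|t_1|>b|t_2|$. Since $\kappa=t_2-a\sqrt{P_1}+\lambda\sqrt p$, we get $p/P_2\to1$. In particular $p>0$ eventually.

From now on $\tau,t_i,E_i$ denote the limits, so that $E_1>1$. We have
$$\frac{D_1}{P_2}\to\alpha_1:=\frac{b^2}{E_1},\qquad\frac{D_2}{P_2}\to\alpha_2:=\frac1{E_2},\qquad\frac{|\rho_1|^2}{P_2}\to\alpha_1\Big(1-\frac1{E_1}\Big).$$
The equation $\rho_2=\tau\rho_1$ gives $\tau\alpha_1=\alpha_2\,b|t_2|/|t_1|<\alpha_2$.

Take $s=\eta P_2$ with $0<\eta<\alpha_2-\tau\alpha_1$. Then $E(s)\to1$ and $q/P_2\to\alpha_2-\eta>0$. After division by $P_2$, the left side minus the right side in (13) and in (14) tends respectively to
$$(\alpha_2-\tau\alpha_1-\eta)\Big(1-\frac1{E_1}\Big)\qquad\text{and}\qquad(\alpha_2-\tau\alpha_1)\Big(1+\frac\tau{(1-\tau)E_1}\Big)-\eta .$$
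Both limits are positive. The maximizers are therefore eventually admissible, a contradiction. ∎
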